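\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\esp}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\plim}{\stackrel{\mathbb P}{\to}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Limit Laws for Cointegration Estimators in Transaction-Level Asset Price Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study estimation of the cointegrating parameter in the bivariate pure-jump price model of Hurvich and Wang. Under weak and strong fractional cointegration, we show that the limit laws of Aue, Hurvich and Soulier for the least-squares estimator hold whenever a sum of squared trading delays grows slowly enough. This condition is also necessary if an intercept is fitted or if trading is periodically stationary. The two trading processes may depend on each other and on the microstructure noise, and no Gaussianity is required. For renewal trading and weak fractional cointegration with index $H$, the exact condition is that the duration tails be $o(x^{-3/(2+2H)})$; a finite variance was needed before. Under standard cointegration, where only the rate was known, we obtain the limiting distributions of the least-squares and tapered estimators. For heavy-tailed durations beyond the threshold, we obtain a slower rate and a limit driven by a stable process. Finally, sampling only fresh prices removes the condition on the delays.
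\end{abstract}

\section{Introduction}

Two related assets seldom trade at the same instant. News that has entered one price reaches the other only at its next trade, so prices sampled on a regular grid are stale by a random amount. The transaction-level model of Hurvich and Wang \cite{HW} makes this mechanism explicit. Its cointegrating error has two parts: the microstructure noise, and the efficient shocks that have so far reached only one asset. This paper determines when the second part affects estimation of the cointegrating parameter $\theta$, and what happens when it does.

The closest earlier work is that of Aue, Hurvich and Soulier \cite{AHS}, later published with Horv\'ath \cite{AHHS}; we use the numbering of \cite{AHS}. Their Theorem~3.2 gives the limit law of the ordinary least-squares (OLS) estimator under weak fractional cointegration. It requires independent counting processes whose forward recurrence times have bounded means. Their Theorem~3.5 treats strong fractional cointegration, and also requires bounded second moments of these times, Gaussian efficient shocks and the absence of leverage. They comment that the last restriction may be hard to remove. Under standard cointegration they prove that the estimation error is $O_P(1/n)$, but give no limiting distribution.

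We know of no later improvement of these results. Cao, Hurvich and Soulier \cite{CHS} obtained stable limits from heavy-tailed durations, for a single log price with drift. In discrete time, Miller \cite{Miller} showed that cointegrating regressions tolerate mildly nonstationary errors of the kind caused by missing data. Stable limits for cointegrating regressions appear in \cite{PR,SW}, where they come from innovations of infinite variance. Our efficient shocks have finite variance and zero mean.

Our main result, Theorem~\ref{th:main}, replaces the conditions above by one condition on an observable quantity $Q_n$, the sum of the squared delays with which shocks pass from one asset to the other. It also shows that this condition is necessary. We then identify the limit in two cases where staleness is not negligible: standard cointegration, and heavy-tailed durations. As in the estimation results of \cite{AHS}, the efficient shocks are independent of the trading times throughout.

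Section~\ref{sec:model} describes the model and the delays. Section~\ref{sec:main} states the results on OLS under fractional cointegration (Subsection~\ref{sec:frac}), standard cointegration (Subsection~\ref{sec:std}) and heavy-tailed durations (Subsection~\ref{sec:heavy}), and on a tapered estimator (Subsection~\ref{sec:taper}). The proofs are in Section~\ref{sec:proofs}.

\section{Transaction level model}\label{sec:model}

For $i=1,2$, let $0<t_{i,1}\le t_{i,2}\le\cdots$ be the transaction times of Asset $i$, with ties allowed. Put $t_{i,0}=0$ and let $N_i(t)<\infty$ count the transactions in $(0,t]$. For $\theta\ne0$, the log prices are
\begin{align*}
y_1(t)&=\sum_{k=1}^{N_1(t)}(e_{1,k}+\eta_{1,k})+\theta\sum_{k=1}^{N_2(t_{1,N_1(t)})}e_{2,k},\\
y_2(t)&=\sum_{k=1}^{N_2(t)}(e_{2,k}+\eta_{2,k})+\theta^{-1}\sum_{k=1}^{N_1(t_{2,N_2(t)})}e_{1,k}.
\end{align*}
The $e_{i,k}$ are the efficient shocks and the $\eta_{i,k}$ are the microstructure noise. Let $\G$ be a $\sigma$-field for which both counting processes and both noise sequences are measurable. We write $\plim$ for convergence in probability, $\to$ for convergence in distribution of random vectors, and $\Rightarrow$ for weak convergence in Skorohod space.

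\begin{assumption}\label{as:N}
$N_i(t)/t\plim\lambda_i\in(0,\infty)$ for $i=1,2$.
\end{assumption}

\begin{assumption}\label{as:e}
Each sequence $\{e_{i,k}\}$ is i.i.d.\ with mean zero and variance $\sigma_i^2\in(0,\infty)$. The two sequences and $\G$ are mutually independent.
\end{assumption}

One assumption on the accumulated noise $u_i(t)=\sum_{k=1}^{N_i(t)}\eta_{i,k}$ covers all degrees of cointegration.

\begin{assumption}[Noise of index $\gamma$]\label{as:u}
There are $\gamma\in[1/2,3/2)$ and a $\G$-measurable random variable $\mu$ such that, with $\zeta_j=u_1(j)-\theta u_2(j)-\mu$:
\begin{enumerate}[(i)]
\item the process $Z_n(x)=n^{-\gamma}\sum_{1\le j\le nx}\zeta_j$, $x\in[0,1]$, converges weakly to a continuous process $Z$ with $\esp[\sup_xZ^2(x)]<\infty$;
\item $\sum_{j=1}^n\{u_1^2(j)+u_2^2(j)\}$ is $o_P(n^{\gamma+1/2})$ if $\gamma>1/2$, and $O_P(n)$ if $\gamma=1/2$.
\end{enumerate}
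\end{assumption}

In the examples, $B_H$, $B_H^{(1)}$ and $B_H^{(2)}$ are independent standard fractional Brownian motions.

\begin{example}[Weak fractional cointegration]\label{ex:weak}
As in \cite[Assumption~2.6]{AHS}, let $H\in(0,1/2)$ and $n^{-H}\sum_{k\le n\cdot}\eta_{i,k}\Rightarrow c_iB_H^{(i)}$ on $[0,\infty)$, jointly in $i$. Under Assumption~\ref{as:N}, a random change of time gives $n^{-H}u_i(n\cdot)\Rightarrow c_iB_H^{(i)}(\lambda_i\cdot)$. The sum in (ii) is then $O_P(n^{1+2H})$. So Assumption~\ref{as:u} holds with $\gamma=1+H$, $\mu=0$ and
\[
Z(x)=(c_1^2\lambda_1^{2H}+\theta^2c_2^2\lambda_2^{2H})^{1/2}\int_0^xB_H(s)\dd s .
\]
\end{example}

\begin{example}[Strong fractional and standard cointegration]\label{ex:strong}
As in \cite[Assumption~2.7]{AHS}, let $\eta_{i,k}=\xi_{i,k}-\xi_{i,k-1}$, $H\in[1/2,1)$ and $n^{-H}\sum_{j\le n\cdot}\{\xi_{i,N_i(j)}-\mu_i^*\}\Rightarrow c_iB_H^{(i)}$ jointly in $i$. Suppose that the $\xi_{i,k}$ are $\G$-measurable and $\sup_{j\ge0}\esp[\xi_{i,N_i(j)}^2]<\infty$. Then Assumption~\ref{as:u} holds with
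\[
\gamma=H,\qquad \mu=\mu_1^*-\xi_{1,0}-\theta(\mu_2^*-\xi_{2,0}),\qquad Z=(c_1^2+\theta^2c_2^2)^{1/2}B_H .
\]
Leverage, that is, dependence between noise and trading times, is allowed. Under the hypotheses of \cite[Theorem~3.5]{AHS} the moment bound is automatic and $\mu=0$.
\end{example}

We now define the delays. Let $t_{i,k}^*$ be the first transaction time of the \emph{other} asset in $[t_{i,k},\infty)$. Let $d_{i,k}$ be the number of integers in $[t_{i,k},t_{i,k}^*)$, and let $D_{i,k}$ be the number of these that do not exceed the sample size $n$. Thus $D_{i,k}$ counts the observations in which $e_{i,k}$ is present in one price only. Put
\[
Q_n=\sum_{i=1}^2\sum_{k=1}^{N_i(n)}D_{i,k}^2 .
\]
This can be bounded through the forward recurrence times $A_i(t)=t_{i,N_i(t)+1}-t$.

\begin{lemma}\label{lem:Q}
Let Assumption~\ref{as:N} hold, and suppose that for some $\beta>0$ and $i=1,2$, $\sup_{t\ge0}\pr(A_i(t)>x)=o(x^{-\beta})$ as $x\to\infty$.
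\begin{enumerate}[(a)]
\item Whatever the dependence between $N_1$ and $N_2$, $Q_n=o_P(n^{1+2/(1+\beta)})$.
\item If $N_1$ and $N_2$ are independent and $\beta<2$, then $Q_n=o_P(n^{3/(1+\beta)})$.
\end{enumerate}
\end{lemma}

We call trading \emph{periodically stationary} if, for some integer $n_0\ge1$, the pair $(N_i(n_0+\cdot)-N_i(n_0))_{i=1,2}$ has the same law as $(N_1,N_2)$. This includes stationary trading, and allows intraday seasonality and overnight closures.

\section{Main results}\label{sec:main}

We treat regression without an intercept ($\iota=0$, as in \cite{AHS}) and with an intercept ($\iota=1$) together. Based on the prices at times $1,\dots,n$, the OLS estimator is
\[
\hat\theta_n=\frac{\langle y_1,y_2\rangle}{\langle y_2,y_2\rangle},\qquad
\langle v,w\rangle=\sum_{j=1}^nv_jw_j-\frac\iota n\sum_{j=1}^nv_j\sum_{j=1}^nw_j .
\]
\emph{When $\iota=0$, Assumption~\ref{as:u} is required to hold with $\mu=0$.}

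Put $a_1=\theta^{-2}\lambda_1\sigma_1^2$ and $a_2=\lambda_2\sigma_2^2$. Let $Y$ be a Brownian motion with variance $a_1+a_2$ per unit time, independent of $Z$. Define
\[
Y^\iota=Y-\iota\int_0^1Y(x)\dd x,\qquad J=\int_0^1Y^\iota(x)^2\dd x,\qquad X=\int_0^1g(x)\dd Y(x),
\]
where $g(x)=Z(1)-Z(x)-\iota(1-x)Z(1)$. Given $Z$, the variable $X$ is a Wiener integral. Integration by parts identifies it with $\int_0^1Y^\iota\dd Z$.

\subsection{OLS under weak and strong fractional cointegration}\label{sec:frac}

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:N}--\ref{as:u} hold with $\gamma>1/2$.
\begin{enumerate}[(a)]
\item If $Q_n=o_P(n^{2\gamma})$, then
\begin{equation}\label{eq:law}
n^{3/2-\gamma}(\hat\theta_n-\theta)\to X/J .
\end{equation}
\item Suppose that $\iota=1$ or that trading is periodically stationary. Then \eqref{eq:law} holds if and only if $Q_n=o_P(n^{2\gamma})$. Moreover, $n^{3/2-\gamma}(\hat\theta_n-\theta)=O_P(1)$ if and only if $Q_n=O_P(n^{2\gamma})$. The last equivalence also holds for $\gamma=1/2$.
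\end{enumerate}
\end{theorem}

In Example~\ref{ex:weak} with $\iota=0$, \eqref{eq:law} is the conclusion of \cite[Theorem~3.2]{AHS}. That theorem assumes that $N_1$ and $N_2$ are independent and that $\sup_t\esp[A_i(t)]<\infty$, which allows every $\beta<1$ in Lemma~\ref{lem:Q}. By that lemma, $\beta=(1-2H)/(1+2H)<1$ is enough \emph{without} independence. With independence, $\beta=(1-2H)/(2+2H)<1/2$ is enough.

In Example~\ref{ex:strong} with $H>1/2$, we recover the limit in \cite[Theorem~3.5]{AHS} with non-Gaussian shocks and with leverage. For independent counting processes, $\beta=3/(2H)-1<2$ replaces the second moment condition. If $\mu\neq0$, as leverage can cause, the intercept is essential. Without it, Assumption~\ref{as:u} holds for the uncentered noise with $\gamma=1$ and $Z(x)=\mu x$, and the theorem gives the rate $n^{1/2}$.

For renewal processes the criterion is an explicit tail condition.

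\begin{corollary}\label{cor:renewal}
Let $N_1$ and $N_2$ be independent stationary renewal processes whose generic durations $\tau_1,\tau_2$ are positive and have finite means. Let Assumptions~\ref{as:e} and~\ref{as:u} hold with $\gamma>1/2$. Then \eqref{eq:law} holds if and only if
\[
\pr(\tau_i>x)=o(x^{-3/(2\gamma)})\quad\text{as }x\to\infty,\qquad i=1,2 .
\]
\end{corollary}

Under weak fractional cointegration the critical exponent is $3/(2+2H)\in(1,3/2)$, whereas the condition of \cite{AHS} amounts to $\esp[\tau_i^2]<\infty$.

The condition on $Q_n$ disappears if only fresh prices are sampled. This device is familiar from the synchronization schemes of \cite{Harris,BHLS}.

\begin{corollary}\label{cor:fresh}
Let Assumptions~\ref{as:N} and~\ref{as:e} hold. Let $0=T_0<T_1<\cdots$ be $\G$-measurable times such that $T_j/j$ converges in probability to a positive constant and both assets trade in every $(T_{j-1},T_j]$. Suppose that Assumption~\ref{as:u} holds with $\gamma>1/2$ and with $u_i(T_j)$ in place of $u_i(j)$; this is automatic in Example~\ref{ex:weak}. Then the OLS estimator based on the prices at $T_1,\dots,T_n$ satisfies \eqref{eq:law}, with $Y$ and $Z$ defined on the new clock.
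\end{corollary}

\subsection{OLS under standard cointegration}\label{sec:std}

When $\gamma=1/2$, the delays contribute at the same order as the noise. We assume that there are finite constants $m_i,v_i$ such that
\begin{equation}\label{eq:delays}
\frac1n\sum_{k=1}^{N_i(n)}d_{i,k}\plim\lambda_im_i,\qquad
\frac1n\sum_{k=1}^{N_i(n)}d_{i,k}^2\plim\lambda_iv_i,\qquad i=1,2 .
\end{equation}
By the ergodic theorem, this holds if $(N_1,N_2)$ is stationary and ergodic under the unit shift and $\esp[\sum_{k\le N_i(1)}d_{i,k}^2]<\infty$. For independent counting processes, the latter follows from the condition $\sup_t\esp[A_i^2(t)]<\infty$ of \cite{AHS}.

\begin{theorem}\label{th:std}
Let Assumptions~\ref{as:N}--\ref{as:u} hold with $\gamma=1/2$, and assume \eqref{eq:delays}. Suppose that, for a constant $\kappa$,
\begin{equation}\label{eq:kappa}
n^{-1}\langle\zeta,u_2\rangle\plim\kappa,\qquad n^{-1/2}\max_{j\le n}|u_2(j)|\plim0 .
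\end{equation}
Then
\[
n(\hat\theta_n-\theta)\to\frac1J\Big(X+\int_0^1Y^\iota\dd R+\kappa-\theta a_2m_2\Big),
\]
where $(Y,R)$ is a bivariate Brownian motion, independent of $Z$, with
\[
\mathrm{var}\,R(1)=\theta^2(a_1v_1+a_2v_2),\qquad \mathrm{cov}(Y(1),R(1))=\theta(a_1m_1-a_2m_2).
\]
\end{theorem}

Here and below, $\int_0^1Y^\iota\dd R$ means the It\^o integral $\int_0^1Y\dd R$ minus $\iota R(1)\int_0^1Y$. The limit has the form known for discrete-time regressions with endogenous errors \cite{PP}. In our setting the endogeneity is produced by the timing of the trades.

\begin{example}
Let $N_1,N_2$ be independent Poisson processes. In Example~\ref{ex:strong}, let $\xi_{i,0}=0$ and let $\{\xi_{i,k}\}_{k\ge1}$ be centered i.i.d.\ sequences with variances $\sigma_{i,\xi}^2$, independent of each other and of the trading times. Then $\xi_{i,N_i(j)}$ is a Markov chain that is redrawn with probability $1-\mathrm e^{-\lambda_i}$ at each step. Hence $\kappa=-\theta\sigma_{2,\xi}^2$, and $Z$ is a Brownian motion with variance $\sigma_{1,\xi}^2\coth(\lambda_1/2)+\theta^2\sigma_{2,\xi}^2\coth(\lambda_2/2)$. A typical trade of Asset~1 has delay at least $l\ge1$ with probability $\mathrm e^{-\lambda_2(l-1)}(1-\mathrm e^{-\lambda_2})/\lambda_2$. So $m_1=1/\lambda_2$ and $v_1=\lambda_2^{-1}\coth(\lambda_2/2)$, and symmetrically for Asset~2.
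\end{example}

\subsection{OLS under heavy-tailed durations}\label{sec:heavy}

\begin{assumption}\label{as:heavy}
$N_1$ and $N_2$ are independent stationary point processes. Under its Palm law, $N_i$ has durations $\tau_{i,l}=\psi_{i,l}\,\omega_{i,l}$. The sequence $\{\omega_{i,l}\}$ is positive and i.i.d., and $\{\psi_{i,l}\}$ is positive, stationary, ergodic and independent of it. For some $\alpha\in(1,3)$, under the Palm laws,
\[
E^0[\psi_{i,1}^\alpha]<\infty,\qquad \lim_{x\to\infty}x^\alpha P^0(\omega_{i,1}>x)=C_i\in[0,\infty),\qquad C_1+C_2>0 .
\]
\end{assumption}

This includes renewal processes and the long-memory stochastic duration model of \cite{DHH} with heavy-tailed innovations. It implies Assumption~\ref{as:N} with $\lambda_i=1/E^0[\tau_{i,1}]$. Put $\rho_i=\lambda_iC_iE^0[\psi_{i,1}^\alpha]\,\Gamma(1-\alpha/3)$.

\begin{theorem}\label{th:heavy}
Let Assumptions~\ref{as:e} and~\ref{as:heavy} hold, and let Assumption~\ref{as:u} hold with $\gamma=3/(2\alpha)$ and $Z=0$. Then
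\[
n^{3(\alpha-1)/(2\alpha)}(\hat\theta_n-\theta)\to\frac1J\int_0^1Y^\iota\dd R,
\]
where $R$ is a symmetric $(2\alpha/3)$-stable L\'evy process, independent of $Y$, with
\[
\esp[\mathrm e^{\rmi sR(1)}]=\exp\big\{-(\theta^2/6)^{\alpha/3}\big(a_1^{\alpha/3}\rho_2+a_2^{\alpha/3}\rho_1\big)|s|^{2\alpha/3}\big\}.
\]
\end{theorem}

The hypothesis on the noise is met whenever Assumption~\ref{as:u} holds with an index smaller than $3/(2\alpha)$. In Example~\ref{ex:weak}, the Gaussian-driven law \eqref{eq:law} therefore holds for $\alpha>3/(2+2H)$, and the stable-driven law holds for $\alpha<3/(2+2H)$. The proof shows that $n^{-3/\alpha}Q_n$ has a nonzero limit in distribution. So at equality, by Theorem~\ref{th:main}, the rate $n^{1/2-H}$ survives but \eqref{eq:law} fails. We do not identify a limit in this boundary case.

\subsection{A tapered estimator}\label{sec:taper}

Let $h\not\equiv0$ be a real $C^2$ function on $[0,1]$ with $h(0)=h(1)=0$. Put $h_\ell(x)=h(x)\mathrm e^{2\pi\rmi\ell x}$ and $\mathcal F_\ell(y)=\sum_{j=1}^nh_\ell(j/n)\{y(j)-y(j-1)\}$. For fixed $M\ge1$, the estimator of Chen and Hurvich \cite{CH} studied in \cite{AHS} is
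\[
\hat\theta_n^{Tap}=\mathrm{Re}\sum_{\ell=1}^M\mathcal F_\ell(y_1)\overline{\mathcal F_\ell(y_2)}\Big/\sum_{\ell=1}^M|\mathcal F_\ell(y_2)|^2 .
\]

\begin{theorem}\label{th:taper}
Assume the hypotheses of Theorem~\ref{th:main}(a), with $R=0$; or those of Theorem~\ref{th:std}, without \eqref{eq:kappa}; or those of Theorem~\ref{th:heavy}. Then, for any $\mu$,
\[
n^{3/2-\gamma}(\hat\theta_n^{Tap}-\theta)\to
-\frac{\mathrm{Re}\sum_{\ell=1}^M\int_0^1h_\ell'\dd(Z+R)\;\overline{\int_0^1h_\ell\dd Y}}{\sum_{\ell=1}^M|\int_0^1h_\ell\dd Y|^2}.
\]
\end{theorem}

The case $\gamma=1/2$ supplies the limiting distribution that is absent from \cite[Theorem~3.7]{AHS}.

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line. Put $N=N_1+N_2$ and $\lambda=\lambda_1+\lambda_2$. Let $G_n-1$ be the length of the longest subinterval of $(0,n]$ in which some asset does not trade, so that $D_{i,k}\le G_n$. By monotonicity, $N_i(nx)/n\plim\lambda_ix$ uniformly on compact sets. Hence $G_n/n\plim0$ and, whenever $\delta_n\plim\delta\ge0$,
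\begin{equation}\label{eq:count}
\text{all subintervals of $(0,n]$ of length $\le n\delta_n$ hold at most $n(\lambda\delta+o_P(1))$ trades.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Let $L=n^{1/(1+\beta)}$ and $\delta>0$. If $G_n-1>2\delta L$, then $A_i(l\delta L)>\delta L$ for some $i$ and some integer $0\le l\le n/(\delta L)$. This has probability $o(nL^{-1-\beta})=o(1)$. So $G_n=o_P(L)$, and $Q_n\le N(n)G_n^2$ gives (a).

On $\{G_n\le L\}$ we have $D_{1,k}\le\min\{A_2(t_{1,k})+1,L\}$. Under independence, the second moment of this minimum given $N_1$ is at most
\[
\int_0^L2x\sup_t\pr(A_2(t)+1>x)\dd x=o(L^{2-\beta}).
\]
The same holds for Asset~2. Thus $Q_n=o_P(nL^{2-\beta})$, which is (b).
\end{proof}

\subsection{An expansion of the OLS estimator}

We start from the decomposition of the cointegrating error used in \cite{AHS}, and write it as a sum over trades. Label the trades of both assets in $(0,n]$ by $p=1,\dots,N(n)$ in time order, breaking ties by a fixed rule. Write $t_p,t_p^*,D_p$ accordingly, and put $x_p=t_p/n$. Let $I_p=[t_p,t_p^*)\cap\{1,\dots,n\}$, so that $|I_p|=D_p$. Define
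\[
(\epsilon_p,\;s_p,\;\chi_p(j))=
\begin{cases}
(\theta^{-1}e_{1,k},\;+1,\;\ind_{\{t_p^*\le j\}})&\text{if $p$ is trade $k$ of Asset 1},\\
(e_{2,k},\;-1,\;\ind_{\{t_p\le j\}})&\text{if $p$ is trade $k$ of Asset 2}.
\end{cases}
\]
Given $\G$, the $\epsilon_p$ are independent and centered, and each has one of two fixed laws. We denote their conditional variances by $\varsigma_p^2$. For $1\le j\le n$, the model reads $y_2(j)=y^e(j)+u_2(j)$ and $y_1(j)-\theta y_2(j)=r_j+\zeta_j+\mu$, where
\[
y^e(j)=\sum_q\epsilon_q\chi_q(j),\qquad r_j=\theta\sum_ps_p\epsilon_p\ind_{\{j\in I_p\}} .
\]
Therefore
\begin{equation}\label{eq:exp}
\Theta_n:=n^{3/2-\gamma}(\hat\theta_n-\theta)=(X_n+U_n+E_n)/J_n,
\end{equation}
with $J_n=n^{-2}\langle y_2,y_2\rangle$ and
\[
(X_n,U_n,E_n)=n^{-\gamma-1/2}\big(\langle\zeta,y^e\rangle,\ \langle r,y^e\rangle,\ \langle r+\zeta,u_2\rangle\big).
\]
The term $U_n$ is a quadratic form. With $\bar\chi_q=n^{-1}\sum_{j=1}^n\chi_q(j)$,
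\[
U_n=\theta n^{-\gamma-1/2}\sum_{p,q}s_pc_{pq}\epsilon_p\epsilon_q,\qquad c_{pq}=\sum_{j\in I_p}\{\chi_q(j)-\iota\bar\chi_q\}.
\]
We have $I_p\subset[t_p,t_p+G_n]$. Also $\chi_q(j)=0$ for $j<t_q$ and $\chi_q(j)=1$ for $t_q+G_n\le j\le n$, so $|\bar\chi_q-(1-x_q)|\le G_n/n$. With $\Phi(x,x')=\ind_{\{x'<x\}}-\iota(1-x')$, it follows that
\begin{equation}\label{eq:kernel}
|c_{pq}|\le D_p,\qquad |c_{pq}-D_p\Phi(x_p,x_q)|\le D_pG_n/n\quad\text{if }|t_p-t_q|>G_n .
\end{equation}
On the diagonal, $c_{pp}=D_p(\ind_{\{s_p=-1\}}-\iota\bar\chi_p)$. For any $\G$-measurable coefficients $f_{pq}$,
\begin{equation}\label{eq:quad}
\esp\Big[\Big(\sum_{p\ne q}f_{pq}\epsilon_p\epsilon_q\Big)^2\Bigm|\G\Big]\le C\sum_{p\ne q}f_{pq}^2,\qquad
\esp\Big[\Big|\sum_pf_{pp}\epsilon_p^2\Big|\Bigm|\G\Big]\le C\sum_p|f_{pp}| .
\end{equation}
Finally, put $W_n=n^{-2\gamma}Q_n$ and
\[
Y_n(x)=\frac1{\sqrt n}\sum_{x_p\le x}\epsilon_p,\qquad
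R_n(x)=\frac\theta{n^\gamma}\sum_{x_p\le x}s_pD_p\epsilon_p,\qquad
b_n=\frac\theta{n^{\gamma+1/2}}\sum_{s_p=-1}D_p\epsilon_p^2 .
\]

\begin{lemma}\label{lem:exp}
Let Assumptions~\ref{as:N}--\ref{as:u} hold.
\begin{enumerate}[(a)]
\item $(Y_n,Z_n,X_n,J_n)\Rightarrow(Y,Z,X,J)$.
\item $\esp[|U_n|\mid\G]\le C\{W_nN(n)/n\}^{1/2}$. If $W_n=O_P(1)$, then $E_n=O_P(1)$, and $E_n=o_P(1)$ when $\gamma>1/2$.
\item Suppose that $W_n=O_P(1)$ and $b_n\plim b$, a constant. Suppose that the finite-dimensional distributions of $(Y_n,R_n,Z_n)$ converge to those of $(Y,R,Z)$, where $(Y,R)$ is a L\'evy process. Then $(X_n,U_n,J_n)\to(X,\int_0^1Y^\iota\dd R-b,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Donsker's theorem, replacing $N_i(nx)$ by $\lfloor\lambda_inx\rfloor$ changes $Y_n$ by $o_P(1)$ uniformly. The resulting process is independent of $\G$ and converges to $Y$. Hence $(Y_n,Z_n)\Rightarrow(Y,Z)$. We have $y^e(j)=\sqrt n\,Y_n(t_{2,N_2(j)}/n)$ with $0\le j-t_{2,N_2(j)}\le G_n$, and $\sum_ju_2^2(j)=o_P(n^2)$. Thus
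\begin{equation}\label{eq:L2}
\frac1n\sum_{j=1}^n\{n^{-1/2}y_2(j)-Y_n(j/n)\}^2\plim0,
\end{equation}
and $J_n=\int_0^1(Y_n-\iota\int_0^1Y_n)^2+o_P(1)$.

For the other terms we use a block approximation in the manner of Chan and Wei \cite{CW}. Fix an integer $K$, and write $\Delta_lF=F(l/K)-F((l-1)/K)$ and $\delta_n=1/K+G_n/n$. Define $g_n$ from $Z_n$ as $g$ is defined from $Z$. Since $\chi_q$ is the indicator of the last $n\bar\chi_q$ sampling times,
\[
X_n=n^{-1/2}\sum_qg_n(1-\bar\chi_q)\,\epsilon_q .
\]
Consequently
\[
\esp\Big[\Big(X_n-\sum_{l=1}^Kg_n(l/K)\Delta_lY_n\Big)^2\Bigm|\G\Big]\le C\,\frac{N(n)}n\sup_{|x-x'|\le\delta_n}|g_n(x)-g_n(x')|^2 .
\]
Because $Z$ is continuous, this tends to zero in probability as $n\to\infty$ and then $K\to\infty$. Also $\sum_lg(l/K)\Delta_lY\plim X$ as $K\to\infty$. The usual approximation theorem for weak convergence \cite[Theorem~3.2]{Bill} gives (a).

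(b) The first claim follows from \eqref{eq:kernel}, \eqref{eq:quad} and $\sum_pD_p\le\{N(n)Q_n\}^{1/2}$. If $W_n=O_P(1)$, then $\esp[\sum_jr_j^2\mid\G]\le C\sum_pD_p=O_P(n^{\gamma+1/2})$. Also $\sum_j\zeta_j^2=O_P(n^{\gamma+1/2})$. The Cauchy--Schwarz inequality and Assumption~\ref{as:u}(ii) give the claims on $E_n$.

(c) Let $U_{n,K}=\sum_{l,l'=1}^K\Phi(l/K,l'/K)\,\Delta_lR_n\,\Delta_{l'}Y_n$, and write
\[
U_n+b_n-U_{n,K}=\theta n^{-\gamma-1/2}\sum_{p,q}f_{pq}\epsilon_p\epsilon_q .
\]
With $\bar x=\lceil Kx\rceil/K$, we have $f_{pq}=s_p\{c_{pq}-D_p\Phi(\bar x_p,\bar x_q)\}$ for $p\ne q$, and $f_{pp}=\iota s_pD_p(1-\bar x_p-\bar\chi_p)$. Thus $|f_{pq}|\le\delta_nD_p$ if $p=q$ or $|x_p-x_q|>\delta_n$, and $|f_{pq}|\le2D_p$ otherwise. By \eqref{eq:count} and \eqref{eq:quad},
\[
\esp[|U_n+b_n-U_{n,K}|\mid\G]\le W_n^{1/2}\{CK^{-1/2}+o_P(1)\}.
\]
For fixed $K$, and jointly with the tight sequence $(Y_n,Z_n)$, the variable $U_{n,K}$ converges to
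\[
\sum_{l=1}^KY\Big(\frac{l-1}K\Big)\Delta_lR-\iota R(1)\,\frac1K\sum_{l=0}^{K-1}Y\Big(\frac lK\Big).
\]
This tends in probability to $\int_0^1Y^\iota\dd R$ as $K\to\infty$. We conclude as in (a).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Corollaries~\ref{cor:renewal} and~\ref{cor:fresh}}

We first show that large delays cannot cancel in the numerator of the estimator.

\begin{lemma}\label{lem:lower}
Let Assumptions~\ref{as:N}--\ref{as:u} hold, and suppose that $\iota=1$ or that trading is periodically stationary. Let $F_n$ be either $U_n$ or $X_n+U_n+E_n$. If $F_n=O_P(1)$, then $W_n=O_P(1)$. If $F_n=o_P(1)$, then $W_n=o_P(1)$.
\end{lemma}

\begin{proof}
Given $\G$, $\theta^{-1}n^{\gamma+1/2}F_n$ is a polynomial of degree at most two in the $\epsilon_p$. For $q<p$ the coefficient of $\epsilon_p\epsilon_q$ is $f_{pq}=s_pc_{pq}+s_qc_{qp}$. Put $\Lambda_n=\sum_{q<p}f_{pq}^2$. By Lemma~\ref{lem:anti} below, for every $x>0$,
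\[
\pr(\Lambda_n>x^2n^{2\gamma+1})\le c^{-1}\pr(|F_n|\ge cx).
\]
So $n^{-2\gamma-1}\Lambda_n$ is $O_P(1)$, respectively $o_P(1)$. It remains to compare $\Lambda_n$ with $nQ_n$. The bounds below hold on events of probability tending to one.

\emph{The case $\iota=0$.} If $x_q\le1/4$, $x_p>1/2$ and $G_n<n/4$, then $c_{pq}=D_p$ and $c_{qp}=0$. Hence $\Lambda_n\ge N(n/4)Q_n^+\ge cnQ_n^+$, where $Q_n^+=\sum_{x_p>1/2}D_p^2$. Let $n'$ be the least multiple of the period $n_0$ with $n'\ge n$. Then $Q_n\le Q_{n'}$, and $Q_{n'}$ has the law of $Q_{2n'}^+$. The claim follows.

\emph{The case $\iota=1$.} Put $w_p=s_pD_p$ and, for $q<p$,
\[
\phi_{pq}=w_px_q-w_q(1-x_p),\qquad \Lambda_n'=\sum_{q<p}\phi_{pq}^2 .
\]
By \eqref{eq:count} and \eqref{eq:kernel}, $\sum_{q<p}(f_{pq}-\phi_{pq})^2\le o_P(n)\,Q_n$. By the triangle inequality it suffices to prove that $\Lambda_n'\ge cnQ_n$.

Let $\mathcal B=\{p:1/8<x_p\le3/8\}$, so that $cn\le|\mathcal B|\le N(n)\le Cn$. For $o<q<p$ in $\mathcal B$,
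\[
\begin{pmatrix}\phi_{qo}\\ \phi_{po}\\ \phi_{pq}\end{pmatrix}=
\begin{pmatrix}x_q-1&x_o&0\\ x_p-1&0&x_o\\ 0&x_p-1&x_q\end{pmatrix}
\begin{pmatrix}w_o\\ w_q\\ w_p\end{pmatrix}.
\]
The entries are bounded by one, and the determinant $x_o(1-x_p)(2x_q-1)$ has modulus at least $5/256$. Thus $w_o^2+w_q^2+w_p^2\le C(\phi_{qo}^2+\phi_{po}^2+\phi_{pq}^2)$. Each index lies in $\binom{|\mathcal B|-1}2$ such triples and each pair in $|\mathcal B|-2$. Summing over triples gives $n\sum_{q\in\mathcal B}w_q^2\le C\Lambda_n'$.

Now let $p\notin\mathcal B$ and $q\in\mathcal B$, and let $\phi$ be whichever of $\phi_{pq},\phi_{qp}$ is defined. The coefficient of $w_p$ in $\phi$ has modulus at least $1/8$, so $w_p^2\le128(\phi^2+w_q^2)$. Summing over these pairs gives
\[
|\mathcal B|\sum_{p\notin\mathcal B}w_p^2\le128\Big(\Lambda_n'+N(n)\sum_{q\in\mathcal B}w_q^2\Big)\le C\Lambda_n' .
\]
Since $Q_n=\sum_pw_p^2$, the proof is complete.
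\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (a) follows from \eqref{eq:exp} and Lemma~\ref{lem:exp}(a),(b). So does the fact that $W_n=O_P(1)$ implies $\Theta_n=O_P(1)$, for all $\gamma\ge1/2$. Conversely, if $\Theta_n=O_P(1)$ then $J_n\Theta_n=O_P(1)$, and Lemma~\ref{lem:lower} gives $W_n=O_P(1)$.

It remains to show that \eqref{eq:law} implies $W_n\plim0$. By Lemma~\ref{lem:lower}, it is enough to show that $U_n\plim0$. Under \eqref{eq:law} we already know that $W_n$ is tight, so $U_n$ is tight and $E_n\plim0$. Consider a subsequence along which
\[
(Y_n,Z_n,X_n,J_n,U_n,W_n)\Rightarrow(Y,Z,X,J,U,W).
\]
Then $(X+U)/J$ has the same law as $X/J$. We must prove that $U=0$.

By the Karhunen--Lo\`eve expansion, $J$ dominates a positive multiple of a $\chi_k^2$ variable for every $k$, so $\esp[J^{-4}]<\infty$. Given $Z$, the variable $X$ is Gaussian and the law of $J$ is unchanged. By the Cauchy--Schwarz inequality, $\esp[X^2/J^2\mid Z]\le C\int_0^1g^2$. Hence $X/J$ is square integrable, and so are $(X+U)/J$ and $U/J$. Equating second moments,
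\begin{equation}\label{eq:second}
\esp[U^2/J^2]=-2\,\esp[UX/J^2].
\end{equation}
We show by a symmetry argument that the right side is zero.

Let $f$ be a left-continuous step function and $\Xi_n=\int_0^1f\dd Y_n=n^{-1/2}\sum_pf(x_p)\epsilon_p$. Uniformly in $|s|\le Cn^{-1/2}$ and in $p$, and with deterministic error terms,
\begin{gather*}
\esp[\mathrm e^{\rmi s\epsilon_p}\mid\G]=1-\tfrac12s^2\varsigma_p^2+o(n^{-1}),\qquad
\esp[\epsilon_p\mathrm e^{\rmi s\epsilon_p}\mid\G]=\rmi s\varsigma_p^2+o(n^{-1/2}),\\
\esp[\epsilon_p^2\mathrm e^{\rmi s\epsilon_p}\mid\G]=\varsigma_p^2+o(1).
\end{gather*}
On $\Omega_n=\{N(n)\le2\lambda n\}$, the product of the factors of the first kind over any set of trades is within $o(1)$ of a number in $[0,1]$. Taking imaginary parts, we see that $\esp[\epsilon_p\epsilon_q\sin\Xi_n\mid\G]$ is uniformly $o(n^{-1})$ for $p\ne q$, and uniformly $o(1)$ for $p=q$. Since $|c_{pq}|\le D_p$, on $\Omega_n$ we get
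\begin{equation}\label{eq:sine}
|\esp[U_n\sin\Xi_n\mid\G]|\le o(1)\,n^{-\gamma-1/2}\sum_pD_p\le o(1)\,W_n^{1/2}.
\end{equation}

Let $\pi:\mathbb R\to[0,1]$ be continuous with compact support. The variables $U_n\pi(W_n)\ind_{\Omega_n}$ are uniformly integrable. Indeed, the off-diagonal part is bounded in $L^2$ by \eqref{eq:quad}. The diagonal part is a combination of the uniformly integrable variables $\epsilon_p^2$, with $\G$-measurable weights whose absolute sum is bounded. So \eqref{eq:sine} passes to the limit: for every bounded continuous functional $\varphi$,
\[
\esp\Big[U\pi(W)\varphi(Z)\sin\int_0^1f\dd Y\Big]=0 .
\]
A finite signed measure with real Fourier transform is symmetric. As $f$ and $\varphi$ are arbitrary, the signed measure $\mathcal A\mapsto\esp[U\pi(W)\ind_{\mathcal A}(Y,Z)]$ is invariant under $(y,z)\mapsto(-y,z)$.

Now $J$ is an even function of $Y$. The variable $X$ is an almost sure limit of the sums $\sum_lg(l/K)\Delta_lY$ along a subsequence, so it has a version that is a function of $(Y,Z)$, odd in $Y$. Since $UX/J^2$ is integrable, $\esp[U\pi(W)X/J^2]=0$. Letting $\pi\uparrow1$ and using \eqref{eq:second} gives $U=0$.
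\end{proof}

\begin{remark}
Theorem~3.2 of \cite{AHS} assumes separately that the efficient shocks are independent of the counting processes and of the noise. In Example~\ref{ex:weak}, part (a) holds under this weaker form of Assumption~\ref{as:e} too. The bounds on $U_n$ and $\sum_jr_j^2$ need only conditioning on $(N_1,N_2)$, and $(X_n,J_n)$ converges by the continuous mapping theorem.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:renewal}]
Let $\alpha=3/(2\gamma)\in(1,3)$. We have $\pr(A_i(t)>x)=\lambda_i\int_x^\infty\pr(\tau_i>s)\dd s$. So the tail condition allows $\beta=\alpha-1$ in Lemma~\ref{lem:Q}(b), and $Q_n=o_P(n^{2\gamma})$.

Conversely, suppose that $\pr(\tau_2>x)\ge cx^{-\alpha}$ along a sequence $x\to\infty$, and put $n=\lceil x^\alpha\rceil$. With probability bounded away from zero, one of the i.i.d.\ durations $t_{2,l}-t_{2,l-1}$, $2\le l\le\lambda_2n/4$, exceeds $x$, and the first such duration starts at a time $s\le n/2$. For large $x$ we have $s+x\le n$. Given $N_2$, Asset~1 trades at least $\lambda_1x/4$ times in $(s,s+x/2]$ with probability tending to one. Each of these trades has $D_p\ge x/2-1$. So $Q_n\ge cx^3\ge cn^{2\gamma}$ with probability bounded away from zero, and \eqref{eq:law} fails by Theorem~\ref{th:main}(b). The case of $\tau_1$ is symmetric.
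\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fresh}]
Let $T(\cdot)$ interpolate the $T_j$ linearly. The model depends on the trading times only through their order, so the prices $y_i(T(\cdot))$ obey it with counting processes $N_i(T(\cdot))$. These satisfy Assumption~\ref{as:N}, which is all that Example~\ref{ex:weak} requires of them. On the new clock every delay is at most one. Thus $Q_n=O_P(n)$ and Theorem~\ref{th:main}(a) applies.
\end{proof}

\subsection{Proof of Theorems~\ref{th:std} and~\ref{th:heavy}}

For left-continuous step functions $f_1,f_2$, let
\[
\Sigma_n=\sum_p\varsigma_p^2\{n^{-1/2}f_1(x_p)+\theta n^{-\gamma}s_pD_pf_2(x_p)\}^2 .
\]
Suppose that $W_n=O_P(1)$ and $\max_pD_p=o_P(n^\gamma)$. Then the weights in braces tend to zero uniformly in probability, and their sum of squares is $O_P(1)$. Expanding the two characteristic functions of the shocks to second order yields
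\begin{equation}\label{eq:clt}
\esp\Big[\exp\Big(\rmi\int_0^1f_1\dd Y_n+\rmi\int_0^1f_2\dd R_n\Big)\Bigm|\G\Big]-\mathrm e^{-\Sigma_n/2}\plim0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:std}]
We have $D_{i,k}\le d_{i,k}$, with equality if $t_{i,k}\le n-G_n$. By \eqref{eq:delays} and monotonicity, uniformly in $x\in[0,1]$,
\[
\frac1n\sum_{k\le N_i(nx)}D_{i,k}\plim\lambda_im_ix,\qquad \frac1n\sum_{k\le N_i(nx)}D_{i,k}^2\plim\lambda_iv_ix .
\]
Thus $W_n=O_P(1)$ and, the limit being continuous, $\max_pD_p=o_P(\sqrt n)$. So \eqref{eq:clt} holds, and
\[
\Sigma_n\plim\int_0^1\big\{(a_1+a_2)f_1^2+2\theta(a_1m_1-a_2m_2)f_1f_2+\theta^2(a_1v_1+a_2v_2)f_2^2\big\}\dd x .
\]
This limit is deterministic and $Z_n$ is $\G$-measurable. Hence the finite-dimensional distributions of $(Y_n,R_n,Z_n)$ converge to those of $(Y,R,Z)$, with $(Y,R)$ independent of $Z$.

Next, $b_n=\theta\sum_k(D_{2,k}/n)e_{2,k}^2$. The weights $D_{2,k}/n$ are $\G$-measurable, their sum tends to $\lambda_2m_2$, and their maximum tends to zero. Truncating $e_{2,k}^2$ at a fixed level, applying Chebyshev's inequality given $\G$, and then raising the level gives $b_n\plim\theta a_2m_2$. Finally,
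\[
\esp[\langle r,u_2\rangle^2\mid\G]\le CQ_n\max_{j\le n}u_2^2(j)=o_P(n^2),
\]
so $E_n\plim\kappa$ by \eqref{eq:kappa}. Now apply \eqref{eq:exp} and Lemma~\ref{lem:exp}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:heavy}]
\emph{Step 1: cubed durations.} Put $S_{i,n}(x)=n^{-3/\alpha}\sum_{l=2}^{N_i(nx)}\tau_{i,l}^3$, where $\tau_{i,l}=t_{i,l}-t_{i,l-1}$ for $l\ge2$. We condition on $\psi$, as is usual for heavy-tailed stochastic volatility models; see \cite{KS}. By the Palm inversion formula \cite{BB}, the stationary law of the durations is the Palm law weighted by $\lambda_i\psi_{i,1}\omega_{i,1}$, where index $1$ marks the interval covering the origin. So under $\pr$ the $\omega_{i,l}$, $l\ge2$, remain i.i.d.\ and independent of $\{\psi_{i,l}\}$. Moreover, almost surely,
\[
n^{-1}\sum_{l\le n}\psi_{i,l}^\alpha\to E^0[\psi_{i,1}^\alpha],\qquad \max_{l\le n}\psi_{i,l}=o(n^{1/\alpha}).
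\]
The tail assumption gives $-\log\esp[\exp(-s\omega_{i,2}^3)]=\{C_i\Gamma(1-\alpha/3)+o(1)\}s^{\alpha/3}$ as $s\downarrow0$. Replace $N_i(nx)$ by $\lfloor\lambda_inx\rfloor$ for the moment. Given $\psi$, the increments of $S_{i,n}$ are then independent, and the Laplace transform of an increment over an interval of length $x$ tends to $\exp(-x\rho_is^{\alpha/3})$. The sums are monotone and the limit is continuous in probability, so the replacement changes $S_{i,n}(x)$ by $o_P(1)$. Thus $(S_{1,n},S_{2,n})$ converges in finite-dimensional distribution to independent subordinators $(S_1,S_2)$ with Laplace exponents $\rho_is^{\alpha/3}$. The intervals covering $0$ and $n$ have length $O_P(1)$, so it also follows that $\max_pD_p\le G_n=O_P(n^{1/\alpha})=o_P(n^\gamma)$.

\emph{Step 2: squared delays.} We claim that for each $x\in[0,1]$,
\begin{equation}\label{eq:cubes}
n^{-3/\alpha}\sum_{k\le N_1(nx)}D_{1,k}^2=\tfrac13\lambda_1S_{2,n}(x)+o_P(1).
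\end{equation}
By stationarity, the trades of Asset~1 in the intervals of $N_2$ covering $0$ and $nx$ contribute $O_P(1)$ to the unnormalized sum. Consider any other interval $(t_{2,l-1},t_{2,l}]\subset(0,nx]$, of length $\tau$. For $t_{1,k}$ in it, $|D_{1,k}-(t_{2,l}-t_{1,k})|\le1$. Also
\[
\int_{(0,\tau]}(\tau-s)^2N_1(\mathrm ds)=2\int_0^\tau(\tau-s)N_1(s)\dd s .
\]
Since $N_1$ is stationary and independent of $N_2$, the contribution of this interval differs from $\lambda_1\tau^3/3$, in mean absolute value given $N_2$, by at most
\[
2\tau\int_0^\tau\esp|N_1(s)-\lambda_1s|\dd s+\lambda_1\tau(2\tau+1).
\]
By the mean ergodic theorem this is $o(\tau^3)$ as $\tau\to\infty$. It is therefore at most $\delta\tau^3+C_\delta$ for any $\delta>0$. After summing over the intervals and normalizing, the bound is $\delta S_{2,n}(1)+C_\delta n^{-3/\alpha}N_2(n)$. As $\alpha<3$, this proves \eqref{eq:cubes}. The same holds with the assets exchanged. In particular, $W_n\to\{\lambda_1S_2(1)+\lambda_2S_1(1)\}/3$.

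\emph{Step 3: cross terms.} For $L>1$,
\[
\sum_pD_p\le LN(n)+\big(Q_n\,\#\{p:D_p>L\}\big)^{1/2}.
\]
The mean of the last count is at most $\lambda n\max_i\pr(A_i(0)>L-1)$. Since $\gamma>1/2$, letting $n\to\infty$ and then $L\to\infty$ gives $\sum_pD_p=o_P(n^{\gamma+1/2})$. Hence $b_n\plim0$, and the cross term in $\Sigma_n$ is $o_P(1)$.

Steps 1--3 show that \eqref{eq:clt} holds and that
\[
\Sigma_n\to(a_1+a_2)\int_0^1f_1^2\dd x+\frac{\theta^2}3\int_0^1f_2^2\dd(a_1S_2+a_2S_1).
\]
Taking expectations in \eqref{eq:clt}, we find that $(Y_n,R_n)$ converges in finite-dimensional distribution to the pair $(Y,R)$ of the theorem. Since $X=0$, the result follows from \eqref{eq:exp} and Lemma~\ref{lem:exp}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:taper}}

In all three cases $W_n=O_P(1)$, and $(Y_n,R_n,Z_n)$ converges in finite-dimensional distribution to $(Y,R,Z)$. In the first case this is because $\esp[R_n^2(x)\mid\G]\le CW_n\plim0$. In the other two it was proved above, without using \eqref{eq:kappa}.

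Put $w_j=n\{h_\ell((j+1)/n)-h_\ell(j/n)\}$ for $0\le j<n$, and $w_n=h_\ell'(1)$. Then $w_j=h_\ell'(j/n)+O(1/n)$. If $y(0)=0$, summation by parts gives $\mathcal F_\ell(y)=-n^{-1}\sum_{j=1}^{n-1}w_jy(j)$. By \eqref{eq:L2},
\[
n^{-1/2}\mathcal F_\ell(y_2)=-\int_0^1h_\ell'Y_n\dd x+o_P(1)\to\int_0^1h_\ell\dd Y .
\]
We have $\sum_{j=1}^{n-1}w_j=-w_0=O(1)$, and $\zeta_n=o_P(n^\gamma)$ because $Z$ is continuous. By \eqref{eq:count}, $\esp[r_n^2\mid\G]=o_P(n)$. Therefore
\[
n^{1-\gamma}\mathcal F_\ell(y_1-\theta y_2)=-n^{-\gamma}\sum_{j=1}^nw_j(\zeta_j+r_j)+o_P(1).
\]
A second summation by parts gives $n^{-\gamma}\sum_jw_j\zeta_j=h_\ell'(1)Z_n(1)-\int_0^1h_\ell''Z_n\dd x+o_P(1)$, whose limit is $\int_0^1h_\ell'\dd Z$ by definition. Since $h_\ell'$ is Lipschitz,
\[
\esp\Big[\Big|n^{-\gamma}\sum_jw_jr_j-\sum_{l=1}^Kh_\ell'(l/K)\Delta_lR_n\Big|^2\Bigm|\G\Big]\le CW_n(1/K+G_n/n)^2 .
\]
Let $n\to\infty$ and then $K\to\infty$. We obtain $n^{1-\gamma}\mathcal F_\ell(y_1-\theta y_2)\to-\int_0^1h_\ell'\dd(Z+R)$, jointly in $\ell$ and with the $n^{-1/2}\mathcal F_\ell(y_2)$. The limiting denominator is almost surely positive because $h\not\equiv0$, and the theorem follows. \qed

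\subsection{An additional lemma}

The following bound uses standard decoupling and symmetrization arguments; see \cite{dlPG} for these methods. We give the proof because we assume only two moments.

\begin{lemma}\label{lem:anti}
Let $\epsilon_1,\dots,\epsilon_k$ be independent, each having one of two fixed nondegenerate laws. Let $F$ be a polynomial of degree at most two in these variables. For $q<p$, let $f_{pq}=f_{qp}$ be the coefficient of $\epsilon_p\epsilon_q$, and put $\Lambda=\sum_{q<p}f_{pq}^2$. Then $\pr(|F|\ge c\sqrt\Lambda)\ge c$, where $c>0$ depends only on the two laws.
\end{lemma}

\begin{proof}
Assume $\Lambda>0$. Averaging over all partitions of the indices into two sets $\mathcal A,\mathcal B$ shows that, for one of them, $\Lambda'=\sum_{\mathcal A\times\mathcal B}f_{pq}^2\ge\Lambda/2$. Let $\epsilon'$ be an independent copy of $\epsilon$, and put $\tilde\epsilon=\epsilon-\epsilon'$. Then
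\[
\tilde F:=\sum_{\mathcal A\times\mathcal B}f_{pq}\tilde\epsilon_p\tilde\epsilon_q
=F(\epsilon_{\mathcal A},\epsilon_{\mathcal B})-F(\epsilon'_{\mathcal A},\epsilon_{\mathcal B})-F(\epsilon_{\mathcal A},\epsilon'_{\mathcal B})+F(\epsilon'_{\mathcal A},\epsilon'_{\mathcal B}),
\]
so $\pr(|\tilde F|\ge4x)\le4\pr(|F|\ge x)$.

Choose $\delta>0$ such that $\pr(|\tilde\epsilon_p|\ge\delta)\ge\delta$ for both laws. The variable
\[
\Lambda''=\sum_{\mathcal A\times\mathcal B}f_{pq}^2\ind_{\{|\tilde\epsilon_p|\ge\delta,\ |\tilde\epsilon_q|\ge\delta\}}
\]
lies in $[0,\Lambda']$ and has mean at least $\delta^2\Lambda'$. Hence $\pr(\Lambda''\ge\delta^2\Lambda'/2)\ge\delta^2/2$. Given the moduli $|\tilde\epsilon_p|$, $\tilde F$ is a bilinear form in independent random signs, with second moment $V\ge\delta^4\Lambda''$. Khintchine's inequality in each block, together with Minkowski's inequality, bounds its fourth moment by $9V^2$. By the Paley--Zygmund inequality, $\tilde F^2\ge V/2$ with conditional probability at least $1/36$. Thus $\pr(\tilde F^2\ge\delta^6\Lambda/8)\ge\delta^2/72$, which proves the lemma.
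\end{proof}

\end{document}
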